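# A short proof of spike recovery from modulo-reduced Gaussian samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romanov and Ordentlich proved that the direction of a rank-one Gaussian spike in $\mathbb R^k$ can be estimated from samples reduced modulo $\Delta\approx\sqrt{\log k}$, by running PCA on the samples that land in a ball. We give a short proof based on two identities. A Gaussian with a uniformly random spike is a mixture of isotropic Gaussians. A Gaussian that is set to zero outside a centred ball is the average of two Gaussians. The first identity replaces the lattice geometry of the original proof, and the second replaces the Gaussian correlation inequality. The argument also sharpens the error bound.

## 1. The result

The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are universal. Constants in $O_M(\cdot)$ may depend on $M$. Unmarked norms are Euclidean or operator norms, and the sphere $\mathbb S^{k-1}$ carries the uniform probability measure.

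For $u\in\mathbb S^{k-1}$ and $\nu\ge1$, let $P_{u,\nu}$ be the law of
$$X=\sqrt\nu\,\xi u+Z,\qquad \xi\sim\mathcal N(0,1),\quad Z\sim\mathcal N(0,\mathrm{Id}_k)\ \text{ independent}.$$
Let $[x]_\Delta\in[-\Delta/2,\Delta/2)^k$ be the reduction of $x$ modulo $\Delta\mathbb Z^k$. Thus
$$\|[x]_\Delta\|=\operatorname{dist}(x,\Delta\mathbb Z^k)\le\|x\|.$$
We observe $y_i=[x_i]_\Delta$, where $x_1,\dots,x_n$ are independent with law $P_{u,\nu}$. Following [RO22], put
$$R=2\sqrt k+\bigl(k+2\sqrt{k\log10}+2\log10\bigr)^{1/2},\qquad S=\sum_{i=1}^n y_iy_i^\top\,\mathbf 1\{\|y_i\|\le R\}.$$
The estimator $\hat u$ is any unit top eigenvector of $S$ with $\langle u,\hat u\rangle\ge0$. In particular $\|u-\hat u\|\le\sqrt2$.

### Previous work

The blind unwrapping method of [RO21] has guarantees with prefactors exponential in $k$. For the spiked model, the following theorem removed that dependence.

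**Theorem A** (Romanov and Ordentlich [RO22, Theorem 1]). *Fix $M>12$. There are a universal constant $C_*$ and a set $\mathcal U_M\subseteq\mathbb S^{k-1}$ of measure $1-O_M(k^{-10})$ such that, whenever $u\in\mathcal U_M$ and $\Delta\ge C_*\max\{M\sqrt{\log k},\,\nu^{1/(2(k-1))}\}$, the following hold with probability $1-O(k^{-10})$.*

*(a) If $1\le\nu\le k$ and $n\gtrsim\log k$, then*
$$\|u-\hat u\|\lesssim\frac1{\sqrt\nu}\max\Bigl\{\frac kn,\sqrt{\frac kn}\Bigr\}+\nu^{-1}k^{-M^2+12}.$$

*(b) If $k\le\nu\lesssim k^{2M^2-21}$, then*
$$\|u-\hat u\|\lesssim\frac{\sqrt\nu}n+\sqrt{\frac1n\sqrt{\frac\nu k}}+\nu^{1/2}k^{-M^2+10.5}.$$

The proof in [RO22] is the only one I know of. It has three main parts, which are then combined through an eigenvector perturbation theorem.

1. It shows that a randomly rotated segment avoids balls around the nonzero lattice points. This uses surface-area comparisons for convex bodies and lattice-point counts in annuli, in two regimes.
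2. It proves concentration for the truncated Gaussian, using the Gaussian correlation inequality [R14] and Orlicz norms.
3. It bounds the spectral gap of the truncated covariance in three cases, using eigenvalue monotonicity from [PTF12].

### What is new

The main contribution is a proof that needs none of these tools. It gives the following stronger statement. Write
$$\theta=\min\{\nu,k\},\qquad N=n\sqrt{\theta/\nu}$$
for the effective spike and the effective sample size.

**Theorem 1.** *Fix $M\ge4$. There is a set $\mathcal U_M\subseteq\mathbb S^{k-1}$ of measure $1-O_M(k^{-M^2})$, depending only on $k$ and $M$, with the following property. If $u\in\mathcal U_M$, $\Delta\ge1000M\sqrt{\log k}$, $1\le\nu\le k^{2M^2}$ and $n\ge1$, then with probability at least $1-Ck^{-10}-Ce^{-cN}$,*
$$\|u-\hat u\|\lesssim\sqrt{\frac{k}{N\theta}}+k^{-M^2}.$$

The terms $k/(n\sqrt\nu)$ and $\sqrt\nu/n$ of Theorem A no longer appear. Also, one set $\mathcal U_M$ serves all admissible $\Delta$ and $\nu$. This is how Theorem A is worded, although the set constructed in [RO22] depends on both parameters.

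**Theorem 1 implies Theorem A**, with $C_*=1000$. In both (a) and (b), the right-hand side is at least half of
$$\frac{k}{N\sqrt\theta}+\sqrt{\frac k{N\theta}}+k^{-M^2}.$$
If $N\le\sqrt k$, the first term here is at least $1$. If $\nu>k^{2M^2}$, the last term of (b) is at least $1$. In these cases Theorem A is trivial. Otherwise Theorem 1 applies, and $e^{-cN}\le e^{-c\sqrt k}=O(k^{-10})$.

### Tools and conventions

We quote three textbook tail bounds. For (F1) and (F2), see [V12, Proposition 5.34 and Corollary 5.35]. For Chernoff's bound (F3), see [DP09, Chapter 1].

- **(F1)** A standard Gaussian vector of dimension at most $d$ has norm at most $2\sqrt d$, except with probability $e^{-d/2}$.
- **(F2)** A matrix of independent $\mathcal N(0,1)$ entries with $m$ rows and at most $k$ columns has norm at most $\sqrt m+2\sqrt k$, except with probability $2e^{-k/2}$.
- **(F3)** Let $T$ be a sum of independent variables with values in $[0,L]$, and let $\mu>0$. If $\mathbb ET\ge\mu$, then $\mathbb P(T<0.9\mu)\le e^{-c\mu/L}$. If $\mathbb ET\le\mu$, then $\mathbb P(T>1.1\mu)\le e^{-c\mu/L}$.

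Put $K=k^{M^2}$ and $\Delta_0=1000M\sqrt{\log k}$. We assume that $k\ge100$ and $e^{-k}\le K^{-12}$. For the finitely many other $k$, the $O_M$ term allows $\mathcal U_M=\varnothing$. All we use about $R$ is that $3\sqrt k\le R\le4\sqrt k-1$. The density of $\mathcal N(0,s^2)$ is denoted by $\varphi_s$.

## 2. Folded samples rarely land in the ball

Let
$$B_\Delta=\{x\in\mathbb R^k:\ [x]_\Delta\ne x,\ \|[x]_\Delta\|\le4\sqrt k\}.$$

**Lemma 2.** *If $u$ is uniform on $\mathbb S^{k-1}$ and $\Delta\ge\Delta_0$, then $\mathbb E_u\,P_{u,\nu}(B_\Delta)\le K^{-12}$ for every $\nu$.*

*Proof.* Take $u,v,\rho$ independent, with $u,v$ uniform on the sphere and $\rho$ distributed as the norm of a standard Gaussian in $\mathbb R^k$. Both $\rho v$ and $\rho u$ are standard Gaussian vectors. We may therefore take $\xi=\rho v_1$, and then
$$\xi u=v_1\cdot(\rho u).$$
So, conditionally on $v$, the vector $X$ has **independent** $\mathcal N(0,s^2)$ coordinates, where $s^2=1+\nu v_1^2$. It suffices to bound the probability of $B_\Delta$ for each fixed $s$.

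If $s\le100$, folding is unlikely:
$$\mathbb P([X]_\Delta\ne X)\le2k\,e^{-\Delta^2/(8s^2)}\le2kK^{-12.5}\le K^{-12}.$$

If $s>100$, each coordinate of $[X]_\Delta$ has density
$$\sum_{j\in\mathbb Z}\varphi_s(y+j\Delta)\le2\varphi_s(0)+\frac1\Delta\le\frac1{50}.$$
For the first inequality, bound the term nearest the origin on each side by $\varphi_s(0)$. Bound every other term by the average of $\varphi_s$ over the adjacent interval of length $\Delta$ towards the origin.

The ball of radius $4\sqrt k$ has volume at most $(32\pi e)^{k/2}\le17^k$, because the $\mathcal N(0,16\,\mathrm{Id}_k)$ density is at least $(32\pi e)^{-k/2}$ on it. Hence
$$\mathbb P(\|[X]_\Delta\|\le4\sqrt k)\le(17/50)^k\le e^{-k}\le K^{-12}.\qquad\blacksquare$$

For fixed $\Delta$ and $\nu$, Markov's inequality now gives a large set of good directions. The only purpose of the next lemma is to make one set work for all $\Delta$ and $\nu$.

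**Lemma 3.** *There is a set $\mathcal U_M$ of measure at least $1-1/K$ such that, for all $u\in\mathcal U_M$, $\Delta\ge\Delta_0$ and $1\le\nu\le K^2$,*
$$P_{u,\nu}\{x:\ [x]_\Delta\ne x,\ \|[x]_\Delta\|\le R\}\le2K^{-3}.\tag{1}$$

*Proof.* Let $D$ be the set of numbers $\Delta_0+jK^{-3}$, $j=0,1,\dots$, that are at most $2K^3$. It has at most $2K^6$ elements. Define
$$B=\bigcup_{\Delta'\in D}B_{\Delta'},\qquad\mathcal U_M=\{u:\ P_{u,K^2}(B)\le K^{-4}\}.$$
By Lemma 2 and Markov's inequality, the complement of $\mathcal U_M$ has measure at most $2K^6\cdot K^{-12}\cdot K^4\le1/K$.

Suppose that $x$ lies in the set in (1) and $\|x\|\le K^3$. Since $[x]_\Delta\ne x$, we have $\Delta\le2K^3$. Choose $\Delta'\in D$ with $0\le\Delta-\Delta'\le K^{-3}$. Then $[x]_{\Delta'}\ne x$ as well. Write $x=[x]_\Delta+\Delta t$ with $t\in\mathbb Z^k$. We have $\|t\|\le2\|x\|/\Delta\le K^3$, so
$$\|[x]_{\Delta'}\|\le\|x-\Delta't\|\le R+1\le4\sqrt k.$$
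Thus $x\in B$.

Comparing Gaussian densities gives
$$P_{u,\nu}\le\sqrt{\frac{1+K^2}{1+\nu}}\;P_{u,K^2}\le K\,P_{u,K^2}.$$
Since $\mathbb E\|X\|^2=\nu+k$, the left side of (1) is at most
$$K\,P_{u,K^2}(B)+\mathbb P(\|X\|>K^3)\le K^{-3}+(\nu+k)K^{-6}\le2K^{-3}.\qquad\blacksquare$$

## 3. The truncated sample without folding

Fix any $u\in\mathbb S^{k-1}$ and put $\sigma^2=1+\nu\ge2$. Write $x_i=w_iu+z_i$, where $w_i\sim\mathcal N(0,\sigma^2)$ and $z_i$ is an independent standard Gaussian in $u^\perp$. With $I_i=\mathbf 1\{w_i^2+\|z_i\|^2\le R^2\}$, set
$$S_0=\sum_iI_ix_ix_i^\top=A\,uu^\top+ub^\top+bu^\top+W,$$
where
$$A=\sum_iI_iw_i^2,\qquad b=\sum_iI_iw_iz_i,\qquad W=\sum_iI_iz_iz_i^\top.$$
Finally, put
$$\tau=\min\{\sigma,\sqrt k/2\},\qquad H=n\tau^3/\sigma.$$
Then $\tau^2\asymp\theta$, $H/\tau^2\asymp N$ and $H\asymp N\theta$.

**Lemma 4.** *If $H\ge400k$, then with probability at least $1-Ce^{-cN}-Ce^{-k/2}$,*
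$$A\ge0.8H,\qquad\|W\|\le0.7H,\qquad\|b\|\lesssim\sqrt{kH}.$$

*Proof.* **The signal.** Let $V_i=w_i^2\,\mathbf 1\{|w_i|\le4\tau,\ \|z_i\|\le2\sqrt k\}$. Since $16\tau^2+4k\le R^2$, we have $A\ge\sum_iV_i$. Using (F1), the substitution $w=\tau t$, and $\tau\le\sigma$,
$$\mathbb EV_i\ge(1-e^{-k/2})\,\frac{\tau^3}\sigma\int_{-4}^4t^2\varphi_1(t)\,dt\ge0.9\,\frac Hn.$$
Here the integral is at least $1-\mathbb E\xi^6/4^4>0.94$. As $0\le V_i\le16\tau^2$, (F3) gives $A\ge0.8H$, except with probability $e^{-cN}$.

**The number of candidates.** Only indices in $J=\{i:|w_i|\le R\}$ can have $I_i=1$. Put $m=|J|$ and $\mathbf w=(w_i)_{i\in J}$. We claim that, except with probability $e^{-cN}$,
$$m\le H/2,\qquad\|\mathbf w\|^2\lesssim H.\tag{2}$$
If $\tau=\sigma$, then $H=n\sigma^2$. So $m\le n\le H/2$, and (F1) with $d=n\ge N$ gives $\|\mathbf w\|^2\le4H$.

If $\tau=\sqrt k/2$, then $\mathbb Em\le nR/\sigma\le8H/\tau^2$. So (F3) gives $m\le9H/\tau^2=36H/k\le H/2$, and then $\|\mathbf w\|^2\le R^2m\lesssim H$.

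**The noise.** Condition on values of $w_1,\dots,w_n$ satisfying (2). For $i\in J$, let
$$z_i'=\begin{cases}z_i&\text{if }I_i=1,\\-z_i&\text{if }I_i=0.\end{cases}$$
Flipping the sign outside a centred ball preserves the standard Gaussian law. Identify $u^\perp$ with $\mathbb R^{k-1}$. The matrices $G$ and $G'$ with rows $(z_i)_{i\in J}$ and $(z_i')_{i\in J}$ are then each standard Gaussian $m\times(k-1)$ matrices, although they depend on one another. Their average $F=(G+G')/2$ has rows $I_iz_i$. Therefore
$$W=F^\top F,\qquad b=F^\top\mathbf w.$$
Apply (F2) to $G$ and to $G'$. Apply (F1) to $G^\top\mathbf w$ and to $G'^\top\mathbf w$, each of which has law $\mathcal N(0,\|\mathbf w\|^2\,\mathrm{Id}_{k-1})$. By the triangle inequality, except with probability $6e^{-k/2}$,
$$\|W\|\le(\sqrt m+2\sqrt k)^2\le(2^{-1/2}+0.1)^2H\le0.7H$$
and $\|b\|\le2\sqrt k\,\|\mathbf w\|\lesssim\sqrt{kH}$. $\blacksquare$

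## 4. Proof of Theorem 1

Take $\mathcal U_M$ from Lemma 3. Since $H\asymp N\theta$, we must show that $\|u-\hat u\|\lesssim\sqrt{k/H}+1/K$. This is trivial if $H<400k$, so assume $H\ge400k$.

Let $\eta=\|S-S_0\|$. Since $\|y_i\|\le\|x_i\|$, the $i$th summands of $S$ and $S_0$ agree unless $y_i\ne x_i$ and $\|y_i\|\le R$. Both summands are positive semidefinite with norm at most $R^2$, so their difference has norm at most $R^2\le16k$. Lemma 3 therefore gives $\mathbb E\eta\le32nkK^{-3}$. By Markov's inequality, except with probability $k^{-10}$,
$$\eta\le32nk^{11}K^{-3}\le nK^{-2}\le H/K.\tag{3}$$
The second step uses $K\ge k^{16}$. The third uses $\tau\ge\sqrt2$ and $\sigma\le\sqrt2K$.

Write $\hat u=au+h$ with $0\le a\le1$ and $h\perp u$. The top eigenvalue $\lambda$ of $S$ satisfies $\lambda\ge u^\top Su\ge A-\eta$. Applying the orthogonal projection $\Pi$ onto $u^\perp$ to $\lambda\hat u=S\hat u$ gives
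$$\lambda h=ab+Wh+\Pi(S-S_0)\hat u.$$
Taking norms and using $\|h\|\le1$, we get
$$(A-\|W\|)\,\|h\|\le\|b\|+2\eta.$$
Also $\|u-\hat u\|^2=2(1-a)\le2(1-a^2)=2\|h\|^2$. By Lemma 4 and (3), with probability at least $1-Ck^{-10}-Ce^{-cN}$,
$$\|u-\hat u\|\le\sqrt2\,\frac{\|b\|+2\eta}{0.1H}\lesssim\sqrt{\frac kH}+\frac1K.\qquad\blacksquare$$

## 5. Remarks

**Other covariances.** Lemma 2 does not need a rank-one spike. Let $\Sigma$ be any positive definite matrix, and let $Q$ be a Haar orthogonal matrix independent of $\rho$ and $v$. Given $Q$, the vector $X=Q\Sigma^{1/2}\rho v$ has law $\mathcal N(0,Q\Sigma Q^\top)$. Given $v$ instead, it has law $\mathcal N(0,s^2\,\mathrm{Id}_k)$ with $s^2=v^\top\Sigma v$. The same proof gives $\mathbb P(X\in B_\Delta)\le K^{-12}$, whatever the spectrum of $\Sigma$.

**Credit.** The estimator and the comparison of $S$ with $S_0$ are from [RO22]. The block decomposition along $u$ is standard in the analysis of PCA and is also used there. The identity in Lemma 2 is a vector form of the classical factorisation of a $\chi^2_1$ variable into independent beta and $\chi^2_k$ variables. The sign flip in Lemma 4 is the reflection used to prove Lévy's inequalities; see [LT91, Chapter 2]. I claim no novelty for these two identities, only for their use in proving Theorem A.
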